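# Solvable Many-Body Models of Goldfish Type with an Arbitrary Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2012 Calogero identified two solvable $N$-body problems of goldfish type with cubic one-body forces, featuring 3 and 2 coupling constants. We embed them in three solvable families featuring 5, 4 and 3 coupling constants, one of which is an arbitrary nonzero complex exponent $\nu$. One of these families contains both of Calogero's models. Only one-body and two-body forces occur, and the particle positions are the eigenvalues of a matrix known explicitly in terms of the initial data. We give necessary and sufficient conditions for isochrony, which can be met for every $\nu$, and sufficient conditions for asymptotic isochrony. We also show that Calogero's second model remains solvable when each particle carries its own weight, which raises its number of coupling constants from $2$ to $N+2$.

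## 1 Introduction

Let $z_1,\dots,z_N$ be points moving in the complex plane, and set
$$
f(z)=a+bz+cz^2,\qquad w_n=\dot z_n+f(z_n).
$$
The two solvable models of [1] can be written as
$$
\ddot z_n=-f'(z_n)\dot z_n+w_n\Big[g(z_n)+2\sum_{\ell\ne n}\frac{w_\ell}{z_n-z_\ell}\Big],\tag{1.1}
$$
where
$$
\text{model (i):}\quad c=1,\ \ g(z)=\gamma+b-z;\qquad\qquad \text{model (ii):}\quad c=\tfrac12,\ \ g(z)=-2f'(z).
$$
They arise there as two separate solutions of a set of algebraic constraints. We show that they belong to a single solvable family, and that each of them has further solvable deformations.

The technique is to identify the $z_n$ with the eigenvalues of an $N\times N$ matrix $U(t)$ whose evolution is solvable. In [1] this evolution comes from a linear equation of third order. We start instead from two matrix Riccati equations in cascade,
$$
\dot K=\frac1\nu K^2+\beta K+\sigma,\qquad \dot U=KU-\tilde a-bU-\tilde c\,U^2,\tag{1.2}
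$$
where scalars stand for multiples of the unit matrix $I$. We then determine when this system preserves the condition that $\dot U+f(U)$ have rank at most one. This condition is the goldfish ansatz of [1] in basis-independent form.

**Nomenclature and historical remarks.** The goldfish model, which is (1.1) with $f=g=0$, goes back to [2]. The matrix technique is due to Olshanetsky and Perelomov [3]. Its use for models of goldfish type is developed in [4] and reviewed in [5]. For $N=1$, (1.2) is Gambier's system with constant coefficients [6, 7].

The closest earlier models are those of [8, 9] and the 24 models of Calogero and Yi [10]. They contain forces like the first sum in (2.1) below, but with coefficient $0$ or $1$ in place of $1+1/\nu$. For instance, the model of [8] is, after a translation, the limit $\nu\to\infty$ of model A below with $c=\beta=0$. The matrix equation $\ddot U=p\,\dot UU^{-1}\dot U+q\dot U+rU$, which corresponds to $\tilde a=\tilde c=0$, is known to be solvable for arbitrary $p$ [11], and we claim no novelty for that degenerate case. Other solvable extensions of the goldfish model use three-body forces [12] or, in general, $N$-body forces [13]. The families below are, to our knowledge, new.

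Section 2 states the main findings and Section 3 proves them. Section 4 treats the model with arbitrary weights, and Section 5 lists open questions.

## 2 Main findings

The equations of motion are
$$
\ddot z_n=-f'(z_n)\dot z_n+w_n\Big[g(z_n)+\Big(1+\frac1\nu\Big)\sum_{\ell=1}^N\frac{w_\ell}{z_\ell}+2\sum_{\ell\ne n}\frac{w_\ell}{z_n-z_\ell}\Big],\tag{2.1}
$$
with $g$ given in the following table. The last three columns define auxiliary quantities used in the solution.

| model | $g(z)$ | $d(z)=d_0+d_2z^2$ | $\beta$ | $\sigma$ |
|---|---|---|---|---|
| A | $-a/z+\beta-b-cz$ | $0$ | arbitrary | $0$ |
| B | $(\nu+1)a/z-cz$ | $\nu a$ | $b$ | $\nu ac$ |
| B′ | $-a/z-2b+(\nu-3)cz$ | $-\nu cz^2$ | $-b$ | $\nu ac$ |
| C (with $b=0$) | $(\nu+1)a/z+(\nu-3)cz$ | $\nu(a-cz^2)$ | $0$ | $4\nu ac$ |

**Notation 2.1.** All parameters are complex, $\nu\neq0$, and $N$ is any positive integer. A *solution* is always understood to keep the $z_n$ finite, distinct and nonzero. We set
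$$
\tilde a=a+d_0,\qquad \tilde c=c+d_2 .
$$
Since $\dot w_n=\ddot z_n+f'(z_n)\dot z_n$, equation (2.1) says that $\dot w_n$ equals $w_n$ times the square bracket.

**Remark 2.1.** The inversion $z_n\mapsto1/z_n$ maps model B with parameters $(a,b,c,\nu)$ to model B′ with parameters $(-c,-b,-a,-\nu)$. There are thus three families, with the coupling constants $(a,b,c,\beta,\nu)$, $(a,b,c,\nu)$ and $(a,c,\nu)$.

The models of [1] are recovered at $\nu=-1$, after a translation of the coordinates:

- model (i) becomes A with $a=0$ if the origin is placed at a zero of $f$, and B if it is placed at the zero of $g$;
- model (ii) becomes B′ with $a=0$ if the origin is placed at a zero of $f$, and C if it is placed at the zero of $f'$.

In particular, family B contains model (i) at $\nu=-1$ and the inverted model (ii) at $\nu=1$, $c=0$. The parameter counts are comparable with those of [1], where the scale of $z$ is fixed instead of its origin.

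To state the solution, let $h(t;\kappa)$ be the elementary function defined by
$$
\ddot h-\beta\dot h+\frac\sigma\nu h=0,\qquad h(0)=1,\qquad \dot h(0)=-\frac\kappa\nu ,
$$
and let $k(t;\kappa)=-\nu\dot h/h$. Then
$$
\dot k=k^2/\nu+\beta k+\sigma,\qquad k(0)=\kappa.\tag{2.2}
$$
Let $\Phi(t;\kappa)$ be the $2\times2$ fundamental matrix, with $\Phi(0;\kappa)$ the unit matrix, of the linear system
$$
\dot\xi=(k-b)\xi-\tilde a\eta,\qquad \dot\eta=\tilde c\,\xi .\tag{2.3}
$$
These functions do not depend on $N$. They are holomorphic in $\kappa$ as long as $h$ has not vanished, so that a matrix can be substituted for $\kappa$.

**Proposition 2.1.** *For any of the models in the table, define*
$$
U_0=\operatorname{diag}[z_n(0)],\qquad (V_0)_{nm}=w_n(0),\qquad K_0=[V_0+d(U_0)]\,U_0^{-1},
$$
$$
X(t)=\Phi_{11}(t;K_0)U_0+\Phi_{12}(t;K_0),\qquad Y(t)=\Phi_{21}(t;K_0)U_0+\Phi_{22}(t;K_0).\tag{2.4}
$$
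*As long as the solution of (2.1) exists, the matrices $H(t)=h(t;K_0)$ and $Y(t)$ are invertible, and the $z_n(t)$ are the eigenvalues of $U(t)=X(t)Y(t)^{-1}$.*

The system (2.3) can be integrated in closed form. Let $k_1,k_2$ be the roots of $k^2/\nu+\beta k+\sigma=0$, and set
$$
\lambda=\frac{k_1-k_2}{\nu},\qquad P_j(\theta)=\theta^2-(k_j-b)\theta+\tilde a\tilde c,\qquad \Delta_j^2=(k_j-b)^2-4\tilde a\tilde c .
$$

**Proposition 2.2.** *(a) If $\lambda\tilde c\ne0$ and $\kappa\neq k_1,k_2$, then (2.3) is equivalent to $\xi=\dot\eta/\tilde c$ together with the Gauss hypergeometric equation*
$$
P_1(\theta)\eta=yP_2(\theta)\eta,\qquad \theta=\lambda y\frac{d}{dy},\qquad y=\frac{\kappa-k_1}{\kappa-k_2}\,e^{\lambda t}.\tag{2.5}
$$
*(b) For model B,*
$$
X(t)=e^{-bt}H(t)\Big[U_0+\Big(1+\frac1\nu\Big)\int_0^te^{bs}H(s)^{-\nu-2}\,ds\;V_0\Big],\qquad Y(t)=I+c\int_0^tX(s)\,ds .
$$
*In particular, for each $\nu=-1,-2,-3,\dots$ and arbitrary $a,b,c$, the entries of $X$ and $Y$ are exponential polynomials in $t$.*

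*(c) For model C and every $\nu$, (2.3) has the elementary solutions*
$$
(\xi,\eta)=u_\pm^{-\nu}\,(\dot u_\pm,\;c\,u_\pm),\qquad u_\pm=\cos\omega t+r_\pm\frac{\sin\omega t}{\omega},
$$
*where $\omega^2=ac$ and $r_\pm$ are the roots of $r^2+\kappa r/\nu-ac=0$. They are independent if $c(r_+-r_-)\ne0$.*

In the cases left out of (a), the system (2.3) is triangular ($\tilde c=0$), has constant coefficients ($\kappa=k_j$), or is of confluent hypergeometric type ($\lambda=0$).

The table exhausts the goldfish reductions of (1.2). In the next statement we omit a linear term in $d$, since it can be absorbed by a scalar shift of $K$.

**Proposition 2.3.** *Let $N\ge2$, and let $f$, $d=d_0+d_2z^2$, $\beta$, $\sigma$ and $\nu\ne0$ be arbitrary. The system (1.2), with $U$ invertible, preserves the condition $\operatorname{rank}[\dot U+f(U)]\le1$ if and only if the parameters are those of a row of the table.*

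**Remark 2.2.** If $w_2=\dots=w_N=0$, then $z_1$ solves the one-body equation, while the other particles solve $\dot z=-f(z)$. At a complex zero of $h$ the function $k$ has residue $-\nu$, so the local monodromy of (2.3) has the eigenvalues $1$ and $e^{-2\pi i\nu}$. Hence for non-integer $\nu$ there are solutions for which $\sum_nz_n$ is branched in $t$, infinitely so if $\nu\notin\mathbb Q$. In [1, 10, 12] the symmetric polynomials of the coordinates are meromorphic in $t$. Our models with non-integer $\nu$ therefore cannot be obtained from those by a rational change of these symmetric variables and their velocities.

### 2.1 Isochronous and asymptotically isochronous cases

We call a model *isochronous* if there is a $T>0$ such that every solution existing on $[0,T]$ returns at time $T$ to its initial state, up to a permutation of the particles. Such a solution is periodic, with period $T$ times the order of the permutation. We show below that the data whose solution exists on $[0,T]$ always form an open dense set. Put $\lambda_1=\lambda$ and $\lambda_2=-\lambda$.

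**Proposition 2.4.** *A model in the table is isochronous if and only if the following conditions, which do not involve $N$, hold.*

1. *$\lambda$ is imaginary and nonzero.*
2. *$\Delta_1/\lambda$ and $\Delta_2/\lambda$ are rational.*
3. *For $j=1,2$: if the zeros of $P_j$ are $\varepsilon$ and $\varepsilon+n\lambda_j$ with an integer $n\ge0$, then $P_{3-j}(\varepsilon+m\lambda_j)=0$ for some integer $m$ with $0\le m<n$.*

*In condition 3, both polynomials $P_j(\theta)$ are to be replaced by $P_j(-\theta)$ if $\tilde c=0\ne\tilde a$, and the condition is omitted if $\tilde a=\tilde c=0$. One may take $T=2\pi L/|\lambda|$, where $L$ is the least common denominator of the two numbers in condition 2.*

Condition 3 is void if neither of these two numbers is an integer. The criterion specializes as follows.

*Model A.* Here $k_1=0$, $\lambda=\beta$, $\Delta_1^2=b^2-4ac$ and $\Delta_2^2=(b+\nu\beta)^2-4ac$. For **every** $\nu$, every imaginary $\beta\ne0$ and any two non-integer rationals $q_1,q_2$, an isochronous model is obtained by setting
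$$
b=\frac{q_2^2-q_1^2-\nu^2}{2\nu}\,\beta,\qquad 4ac=b^2-q_1^2\beta^2 .
$$

*Model B.* Let $\mu_1,\mu_2$ be the roots of $\mu^2-b\mu+ac=0$. Then $k_j=-\nu\mu_j$, $\lambda=\mu_2-\mu_1$ and $\Delta_j=\pm(\nu\mu_j-\lambda_j)$. Condition 2 says that $\nu\mu_1/\lambda$ and $\nu\mu_2/\lambda$ are rational.

*Model C.* Here $\lambda^2=-16ac$ and $\Delta_j^2=\lambda^2/4$. So for **every** $\nu$, model C is isochronous if and only if $ac$ is real and positive, and then $T=\pi/\sqrt{ac}$.

**Proposition 2.5.** *Suppose that $\operatorname{Re}\lambda<0$ and that $\Delta_1$ is imaginary and nonzero. Consider a solution that exists for all $t\ge0$ and for which $k_2$ is not an eigenvalue of $K_0$. Then the polynomial*
$$
e^{-N(k_1-b)t/2}\det[zY(t)-X(t)],
$$
*whose zeros are the $z_n(t)$, differs by $O(e^{t\operatorname{Re}\lambda})$ from a polynomial in $z$ whose coefficients have period $4\pi/|\Delta_1|$.*

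The motion is thus asymptotically isochronous whenever the coefficient of $z^N$ in the limiting polynomial has no real zero.

## 3 Proofs

**The rank-one condition.** Let $K,U$ solve (1.2), with $U$ invertible, and set
$$
V=KU-d(U),\qquad\text{so that}\qquad \dot U=V-f(U).
$$
Differentiating $V$, and using $KU=V+d(U)$, we find
$$
\dot V=\Big(1+\frac1\nu\Big)KV+\beta V-d_2(UV+VU)+K\Big[\frac{d(U)}\nu-f(U)\Big]+\beta d(U)+\sigma U+2d_2Uf(U).
$$
In the fourth term we insert $K=[V+d(U)]U^{-1}$. With $r(z)=[d(z)/\nu-f(z)]/z$, this gives
$$
\dot V=\Big[\Big(1+\frac1\nu\Big)K+\beta-d_2U\Big]V+V\big[r(U)-d_2U\big]+\Omega(U),\tag{3.1}
$$
where $\Omega(z)=d(z)r(z)+\beta d(z)+\sigma z+2d_2zf(z)$. Explicitly,
$$
\Omega(z)=\frac{d_0(d_0-\nu a)}{\nu z}+d_0(\beta-b)+\Big(\sigma-cd_0+ad_2+\frac{2d_0d_2}\nu\Big)z+d_2(\beta+b)z^2+\frac{d_2(d_2+\nu c)}{\nu}z^3 .
$$

If $\Omega\equiv0$, then (3.1) has the form $\dot V=L(t)V+VR(t)$. Hence $V(t)=G_1(t)V(0)G_2(t)$ with invertible $G_1,G_2$, and the rank of $V$ is constant.

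Conversely, the data $U(0)=zI$, $V(0)=0$ give $V(t)=t\,\Omega(z)I+O(t^2)$. For $N\ge2$ this has rank at most one only if $\Omega(z)=0$.

The solutions of $\Omega\equiv0$ split into four cases, according to whether $d_0$ and $d_2$ vanish. They are the four rows of the table. This proves Proposition 2.3.

**Motion of the eigenvalues.** Assume that $\Omega\equiv0$ and that $V$ has rank at most one. Then, for all matrices $A$ and $B$,
$$
\operatorname{tr}(AVBV)=\operatorname{tr}(AV)\operatorname{tr}(BV).\tag{3.2}
$$
Suppose that the eigenvalues $z_n$ of $U$ are simple and nonzero. Let $E_n$ be the spectral projectors, and define $w_n=\operatorname{tr}(E_nV)$. First-order perturbation theory gives
$$
\dot z_n=\operatorname{tr}(E_n\dot U)=w_n-f(z_n),\qquad \dot E_n=\sum_{\ell\ne n}\frac{E_nVE_\ell+E_\ell VE_n}{z_n-z_\ell},
$$
where we used $E_nf(U)E_\ell=0$ for $\ell\neq n$. By (3.2),
$$
\operatorname{tr}(\dot E_nV)=2\sum_{\ell\ne n}\frac{w_nw_\ell}{z_n-z_\ell}.
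$$
By (3.1), (3.2) and $K=VU^{-1}+d(U)U^{-1}$,
$$
\operatorname{tr}(E_n\dot V)=w_n\Big[\Big(1+\frac1\nu\Big)\sum_{\ell=1}^N\frac{w_\ell}{z_\ell}+g(z_n)\Big],\qquad g(z)=\Big(1+\frac2\nu\Big)\frac{d(z)}z-\frac{f(z)}z+\beta-2d_2z .
$$
In each row this $g$ is the one in the table. Adding the two traces gives $\dot w_n$, so the eigenvalues satisfy (2.1). The matrices $U_0$, $V_0$ of Proposition 2.1 yield the prescribed values of $z_n(0)$ and $w_n(0)$.

**Integration of the matrix system.** By (2.2), $K=k(t;K_0)$ solves the first equation in (1.2). By (2.3), the matrices (2.4) satisfy
$$
\dot X=(K-b)X-\tilde aY,\qquad \dot Y=\tilde cX,\qquad X(0)=U_0,\qquad Y(0)=I .\tag{3.3}
$$
Hence $U=XY^{-1}$ satisfies $\dot U=(K-b)U-\tilde a-\tilde cU^2$, which is the second equation in (1.2).

Suppose that $H$ or $Y$ first becomes singular at a time $t_*$ at which the solution of (2.1) still exists. Before $t_*$, the eigenvalues of $U$ coincide with that solution, by uniqueness and continuity. Writing $p_n=d(z_n)/z_n$ and using that $V$ has rank at most one, we have
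$$
\det(x-K)=\prod_n(x-p_n)\;\Big[1-\sum_n\frac{w_n/z_n}{x-p_n}\Big].
$$
The coefficients of this polynomial stay bounded as $t\to t_*$. So $k(t;\kappa)$ stays bounded for each eigenvalue $\kappa$ of $K_0$, and therefore $h(t_*;\kappa)\ne0$. Moreover $\det Y=\exp\big(\tilde c\int_0^t\sum_nz_n\,ds\big)$ does not tend to zero. This contradiction proves Proposition 2.1.

**Closed forms.** (a) By (2.2), $y=(k-k_1)/(k-k_2)$ satisfies $\dot y=\lambda y$, and $k=(k_1-k_2y)/(1-y)$. Eliminating $\xi$ from (2.3) gives $\ddot\eta-(k-b)\dot\eta+\tilde a\tilde c\,\eta=0$. Multiplication by $1-y$ gives (2.5).

(b) In model B, let $S=KX-\nu aY$, so that $S(0)=V_0$. From (3.3), with $\tilde a=(1+\nu)a$ and $\tilde c=c$,
$$
\dot S=\Big(1+\frac1\nu\Big)KS,\qquad \dot X=-\Big(\frac K\nu+b\Big)X+\Big(1+\frac1\nu\Big)S .
$$
Since $K=-\nu\dot HH^{-1}$, the first equation gives $S=H^{-\nu-1}V_0$. The second is then solved by variation of constants. For $\nu=-1$ the integral in $X$ drops out, and for integer $\nu\le-2$ it contains a nonnegative integer power of $H$.

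(c) In model C, direct multiplication gives $u_+u_-=h$ and $\dot u_+\dot u_-=-ac\,h$. Hence $k=-\nu\dot u/u+\nu ac\,u/\dot u$ for $u=u_\pm$. With $\ddot u=-ac\,u$, $\tilde a=(1+\nu)a$ and $\tilde c=(1-\nu)c$, both equations (2.3) follow by substitution. This proves Proposition 2.2.

**The inversion in Remark 2.1.** Set $\hat z_n=1/z_n$, $\hat w_n=-w_n/z_n^2$ and $\hat f(\hat z)=-\hat z^2f(1/\hat z)$. Then $d\hat z_n/dt=\hat w_n-\hat f(\hat z_n)$, and
$$
\frac{d}{dt}\log\frac{\hat w_n}{w_n}=\frac{2f(z_n)-2w_n}{z_n},\qquad \frac{w_\ell}{z_\ell}=-\frac{\hat w_\ell}{\hat z_\ell},\qquad \frac{w_\ell}{z_n-z_\ell}=\frac{\hat w_\ell}{\hat z_n-\hat z_\ell}+\frac{\hat w_\ell}{\hat z_\ell}.
$$
So (2.1) keeps its form, with $\nu$ replaced by $-\nu$ and $g$ replaced by $g+2f/z$. This turns row B into row B′.

**Generic solutions exist on $[0,T]$.** The set of such data is open, by continuous dependence. To see that it is dense, fix any data. For small $\epsilon>0$, $\det H$ has no zero in the strip $0<\operatorname{Im}t<\epsilon$, $|\operatorname{Re}t|<T+1$. So $X$ and $Y$ continue holomorphically from $t=0$ to this strip.

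The product of $\det X$, $\det Y$ and the discriminant of $\det(zY-X)$ is nonzero at $t=0$, so its zeros are isolated. For all but countably many small $s>0$, the state reached at time $is$ therefore has a solution on $[0,T]$. These states tend to the given one as $s\to0$.

**Isochrony.** Let $\lambda\ne0$. In the variable $y$, the system (2.3) is singular only at $0$, $1$ and $\infty$. Let $M_1$ and $M_2$ be its local monodromies at $0$ and $\infty$. These points are regular singular, and the ratio of the eigenvalues of $M_j$ is $\exp(\pm2\pi i\Delta_j/\lambda)$.

*Step 1. Conditions 2 and 3 hold if and only if some positive powers of $M_1$ and $M_2$ are scalar. In that case $M_1^L$ and $M_2^L$ are scalar.*

A power of $M_j$ is scalar if and only if $\Delta_j/\lambda$ is rational and $M_j$ is diagonalizable. Diagonalizability can fail only if $\Delta_j/\lambda$ is an integer.

Let $\tilde c\ne0$, and let the zeros of $P_1$ be $\varepsilon$ and $\varepsilon+n\lambda$ with an integer $n\geq0$. A series $\eta=y^{\varepsilon/\lambda}\sum_{m\ge0}\eta_my^m$ solves (2.5) if and only if
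$$
P_1(\varepsilon+m\lambda)\,\eta_m=P_2(\varepsilon+(m-1)\lambda)\,\eta_{m-1},\qquad m\ge1 .
$$
For $n=0$ there is always a logarithmic solution. For $n\ge1$ there is none if and only if this recursion can be solved with $\eta_0\ne0$, that is, if and only if $\prod_{m=0}^{n-1}P_2(\varepsilon+m\lambda)=0$. This is condition 3 for $j=1$. The substitution $y\mapsto1/y$ gives it for $j=2$.

If $\tilde c=0\ne\tilde a$, replace $(\xi,\eta)$ by $(\eta,\xi)\exp[-\int(k-b)\,dt]$. This multiplies the monodromy by a scalar, up to conjugation, and changes $(k-b,\tilde a,\tilde c)$ into $(b-k,-\tilde c,-\tilde a)$. It thus turns $P_j(\theta)$ into $P_j(-\theta)$. If $\tilde a=\tilde c=0$, the system is diagonal.

*Step 2. Sufficiency.* Let conditions 1–3 hold, and let $T=2\pi L/|\lambda|$. As $t$ runs over $[0,T]$, the point $y$ goes $L$ times around a circle centred at $0$. For $|y(0)|\ne1$, the matrix $\Phi(T;\kappa)$ is therefore conjugate to $M_1^{\pm L}$ or $M_2^{\pm L}$. Hence it equals a nonzero scalar $\varphi(\kappa)$, and $k(T;\kappa)=\kappa$. By continuity this also holds at $\kappa=k_1,k_2$.

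If a solution exists on $[0,T]$, then no eigenvalue of $K_0$ has $|y(0)|=1$. Otherwise $y$ would reach $1$, where $h$ vanishes, contrary to Proposition 2.1. With $D=\varphi(K_0)$ we get $X(T)=DU_0$, $Y(T)=D$ and $K(T)=K_0=DK_0D^{-1}$. So
$$
U(T)=DU_0D^{-1},\qquad V(T)=DV_0D^{-1},
$$
and the set of pairs $(z_n,w_n)$ is restored.

*Step 3. Necessity.* Suppose that the model is isochronous with some $T$. Take any one-body solution $z_1$ that exists on $[0,T]$ and has $w_1\ne0$. Add $N-1$ particles with $w_\ell=0$. They move by the Möbius flow of $\dot z=-f(z)$, and they avoid $0$, $\infty$ and $z_1(t)$ if their initial positions lie off finitely many arcs.

The first particle is the only one with $w\neq0$, so it returns to its own initial state. Hence $z_1$ and $k=[w_1+d(z_1)]/z_1$ return at time $T$ for an open dense set of initial values $(z_1(0),\kappa)$.

The time-$T$ map of (2.2) is then the identity. This forces $\lambda\ne0$ and $\lambda T\in2\pi i\mathbb Z$, which gives condition 1. Next choose $\kappa$ in the projection of that open dense set, once with $0<|y(0)|<1$ and once with $1<|y(0)|<\infty$. The Möbius map defined by $\Phi(T;\kappa)$ fixes an open set of values $z_1(0)$, so $\Phi(T;\kappa)$ is scalar. Thus a nonzero power of each $M_j$ is scalar, and Step 1 completes the proof of Proposition 2.4.

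**Asymptotic isochrony.** Let $A_1$ be the matrix of the system (2.3) at $k=k_1$. Its eigenvalues are $(k_1-b\pm\Delta_1)/2$. Under the hypotheses of Proposition 2.5, $\Delta_1/\lambda$ is not an integer. So (2.3) has a fundamental matrix $G(y)e^{tA_1}$, where $G(y)=1+O(y)$ is holomorphic at $y=0$.

For $\kappa$ in a small neighbourhood of the spectrum of $K_0$, and for large $t$, it follows that
$$
e^{-(k_1-b)t/2}\,\Phi(t;\kappa)=e^{t[A_1-(k_1-b)/2]}\,C(\kappa)+O(e^{t\operatorname{Re}\lambda}),
$$
uniformly in $\kappa$, with $C(\kappa)$ holomorphic. The first term has period $4\pi/|\Delta_1|$. Substituting $K_0$ for $\kappa$ by Cauchy's formula proves Proposition 2.5.

## 4 Additional findings

Model (ii) has a further solvable extension, in which the particles are no longer identical. Let $f(z)=bz+cz^2$ with $c\ne0$, and let $m_0,m_1,\dots,m_N$ be arbitrary nonzero complex *weights*. Consider
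$$
\ddot z_n=-f'(z_n)\dot z_n+w_n\Big[\sum_{\ell\ne n}\Big(1+\frac{m_\ell}{m_n}\Big)\frac{w_\ell}{z_n-z_\ell}+\Big(\frac1{m_n}-\frac1{m_0}\Big)\sum_{\ell=1}^N\frac{m_\ell w_\ell}{z_\ell}-2b-\Big(3+\frac{m_0}{m_n}\Big)cz_n\Big],\tag{4.1}
$$
where $n$ and $\ell$ run from $1$ to $N$. Only the ratios of the weights matter, so there are $N+2$ coupling constants. Equal weights give model (ii), with the origin at a zero of $f$. The choice $m_0=-\nu$, $m_1=\dots=m_N=1$ gives model B′ with $a=0$.

We solve (4.1) by a separation of variables, in the spirit of the treatments of goldfish Hamiltonians in [14, 15]. Particles with unequal integer weights also occur, with different equations of motion, in the study of polynomials with a multiple root [16]. Define
$$
F(z,t)=\sum_{\ell=1}^N\frac{\rho_\ell}{z-z_\ell}-m_0c,\qquad \rho_\ell=\frac{m_\ell w_\ell}{z_\ell}.
$$
We call the initial data *generic* if all $w_\ell(0)\ne0$ and the $N$ zeros $\zeta_1,\dots,\zeta_N$ of $F(z,0)$ are distinct and nonzero.

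**Proposition 4.1.** *Let $M=m_0+\dots+m_N$ and*
$$
\tau=\frac{1-e^{-bt}}b\quad(\tau=t\text{ if }b=0),\qquad \zeta_j(t)=\frac{\zeta_je^{-bt}}{1+c\zeta_j\tau}.
$$
*For generic data, the solution of (4.1) is determined by the $N$ equations*
$$
\prod_{n=1}^N\Big[1-\frac{\zeta_j(t)}{z_n(t)}\Big]^{m_n}=(1+c\zeta_j\tau)^{-M}\prod_{n=1}^N\Big[1-\frac{\zeta_j}{z_n(0)}\Big]^{m_n},\qquad j=1,\dots,N,\tag{4.2}
$$
*with the solution and the powers followed continuously from $t=0$.*

*If the weights are integers and $b$ is imaginary and nonzero, then every such solution that exists for all real $t$ is periodic, with a period $2\pi L/|b|$ for some integer $1\le L\le(|m_1|+\dots+|m_N|)^N$.*

*Proof.* Let $\mathcal D=\partial_t-f(z)\partial_z$. We first show that
$$
\mathcal DF=F\,\Big[\sum_\ell\frac{w_\ell}{z-z_\ell}-\frac1{m_0}\sum_\ell\rho_\ell\Big].\tag{4.3}
$$
Since
$$
\mathcal D\frac1{z-z_\ell}=\frac{w_\ell}{(z-z_\ell)^2}+\frac{f'(z_\ell)}{z-z_\ell}+c,
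$$
the two sides have the same double poles and the same value $c\sum_\ell\rho_\ell$ at infinity. Their residues at $z_n$ agree if and only if
$$
\dot\rho_n+f'(z_n)\rho_n=\sum_{\ell\ne n}\frac{\rho_nw_\ell+\rho_\ell w_n}{z_n-z_\ell}-m_0cw_n-\frac{\rho_n}{m_0}\sum_\ell\rho_\ell .
$$
Divide by $\rho_n$, and use
$$
\frac{\dot\rho_n}{\rho_n}=\frac{\dot w_n}{w_n}-\frac{w_n}{z_n}+b+cz_n,\qquad \frac{z_n}{z_\ell(z_n-z_\ell)}=\frac1{z_n-z_\ell}+\frac1{z_\ell}.
$$
The result is exactly (4.1). This proves (4.3).

The polynomial $Q=F\prod_\ell(z-z_\ell)$ has degree $N$ and constant leading coefficient $-m_0c$. By (4.3),
$$
\mathcal DQ=-Q\sum_\ell\big[\rho_\ell/m_0+b+c(z+z_\ell)\big].
$$
So the zeros of $Q$ remain finite and move according to $\dot\zeta=-f(\zeta)$. They are therefore the $\zeta_j(t)$, which stay distinct and nonzero. They also differ from the $z_\ell(t)$, because $w_\ell$ solves a homogeneous linear equation and so never vanishes.

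For $\zeta=\zeta_j(t)$ we have
$$
\frac d{dt}\log\Big(1-\frac\zeta{z_n}\Big)=-\frac{\zeta w_n}{z_n(\zeta-z_n)}-c\zeta .
$$
Multiply by $m_n$, sum over $n$, and use $F(\zeta,t)=0$. The result is $-Mc\,\zeta_j(t)$, which is the derivative of $-M\log(1+c\zeta_j\tau)$. This gives (4.2).

The Jacobian matrix of the logarithms of the left-hand sides of (4.2) has the entries
$$
\frac{m_n\zeta_j(t)}{z_n\,[z_n-\zeta_j(t)]}.
$$
It is a Cauchy matrix up to invertible diagonal factors, so it is nonsingular. Hence (4.2) determines the $z_n(t)$.

Finally, let the weights be integers and $b\neq0$ be imaginary. After clearing denominators, (4.2) consists of $N$ polynomial equations of degree at most $\sum_{n\geq1}|m_n|$, with coefficients of period $T=2\pi/|b|$. The positions at the times $0,T,2T,\dots$ are isolated solutions of one and the same system. By Bézout's theorem there are at most $(\sum_{n\geq1}|m_n|)^N$ of them. The positions determine the velocities through the equations $F(\zeta_j)=0$, which form a nonsingular Cauchy system for the $\rho_\ell$. So the state recurs within that many steps, and the solution is periodic. ∎

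**Remark 4.1.** Rational weights reduce to integer ones by a common rescaling. The solution is then algebraic in $e^{bt}$ when $b\ne0$, so it is singular at only finitely many values of $e^{bt}$. For imaginary $b$, an arbitrarily small imaginary shift of the time origin avoids them. The periodic solutions of Proposition 4.1 are therefore dense in phase space.

## 5 Outlook

Proposition 2.3 is a completeness statement about the matrix system (1.2). It does not exclude that (2.1) is solvable by other means for other functions $g$. We also do not know whether model (i) has a solvable extension with unequal weights and only one-body and two-body forces: the derivation of (4.2) uses $f(0)=0$, and model (i) lies outside the family (4.1). A third question is whether the new models are Hamiltonian with respect to a rational Poisson structure.
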